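# The Functional Machine Calculus: Exact Bounds for Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett, Heijltjes and McCusker proved strong normalization for the simply-typed Functional Machine Calculus (FMC), a λ-calculus with multiple stacks and sequential composition. We determine how long its reductions are.

There are three results. First, we give a functional interpretation that computes the exact length of the longest β-reduction of every typed term. Second, among terms of size $n$ whose bound variables have order at most $k$, the greatest such length is a tower of $k+1$ exponentials with top exponent $n/3+O_k(1)$. This bound does not depend on the number of stacks, the width of types, or the nesting of output types. Finally, with no restriction on order, the greatest length is a tower of height $\Theta(n)$.

## 1 Introduction

A normalization theorem says that every computation ends, but not how long it may take. For the simply-typed λ-calculus this question has two classical answers. De Vrijer [16] refined Gandy's functionals [7] so that they compute the longest reduction of a given term exactly. Beckmann [5], improving on Schwichtenberg [15], found the worst case: for terms of size $n$ whose subterms have order at most $k$, it is $2_k(\Theta(n))$ (see also [1]). Here $2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$.

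The Functional Machine Calculus of Heijltjes [8] generalizes the λ-calculus so as to encode store, input/output and probabilistic choice. Barrett, Heijltjes and McCusker [4, Section 5] showed that its simply-typed terms are strongly normalizing, using a Gandy-style measure that overestimates reduction lengths (see also [3]). Heijltjes has since extended strong normalization to control operators [10]. He has also given intersection types that count machine steps exactly and bound reductions from above [9]. To our knowledge, neither an exact measure for reduction nor a bound in terms of size and order was known.

We supply both. Theorem 18 gives the exact measure. For the worst case, let $L_k(n)$ be the greatest length of a β-reduction from a typed term of size at most $n$ whose bound variables have order at most $k$. Theorem 20 states that for all $k\ge0$ and $n\ge 6k+11$,

$$2_{k+1}\Big(\frac n3-2k-5\Big)\;\le\;L_k(n)\;\le\;2_{k+1}\Big(\frac n3-k+\log_2(3k+4)\Big).$$

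An abstraction over a variable of order $k$ has order at least $k+1$, so the height of this tower agrees with Beckmann's. His theorem determines the top exponent up to a constant factor. For each $k$, ours determines it up to an additive constant.

Sequencing creates three difficulties. A variable may consume and return a number of stack items exponential in the size of the term, so we cannot afford to write out its inputs and outputs. A step may create redexes of its own order, from the terms that its argument returns. And a variable that is never instantiated separates all pushes before it from all pops after it, which an exact measure must detect. We meet the first two with a potential function on a generalized reduction, and the third by recording this blocking in the interpretation.

## 2 The Functional Machine Calculus

We use the calculus of [4], treating constants as free variables.

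**Definition 1.** *Terms*, over a set of *locations* $a,b,\dots$, are given by

$$M,N,P\;::=\;\star\;\mid\;x.M\;\mid\;[N]a.M\;\mid\;a\langle x\rangle.M .$$

The *instructions* are the *variable* $x$, the *push* $[N]a$ with *argument* $N$, and the *pop* $a\langle x\rangle$, which binds $x$ in $M$. A pop is *vacuous* if its variable does not occur.

A term is thus a sequence of instructions, which we call its *own* instructions, and each argument is again a sequence. The *size* $|M|$ is the number of instructions at all depths. We omit the final $\star$ and the name of one main location.

*Composition* $N;M$ concatenates two sequences. *Substitution* $\{N/x\}M$ splices the sequence $N$ in place of each free $x$. Both avoid capture, and we keep bound variables distinct from each other and from free variables. The λ-calculus embeds by $MN=[N].M$ and $\lambda x.M=\langle x\rangle.M$, and size is then the usual number of nodes.

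**Definition 2.** *Beta-reduction* is the closure under all contexts of

$$[N]a.H.a\langle x\rangle.P\;\to_\beta\;H.\{N/x\}P ,$$

where $H$ is a sequence of pushes and pops on locations other than $a$. We write $\mu(M)$ for the supremum of the lengths of β-reductions from $M$.

**Example 3.** Let $R=[\star].\langle y\rangle$, which reduces to $\star$ in one step. Then $\mu([R].\langle x\rangle.x.x)=3$. In contrast $\mu([R].g.\langle x\rangle.x.x)=1$, since the free variable $g$ blocks the outer push. In

$$[[R]].\langle x\rangle.x.\langle z\rangle.z.z\;\to_\beta\;[R].\langle z\rangle.z.z$$

the output of the argument creates a redex.

## 3 Simple types

**Definition 4.** *Types* are $\tau::=\alpha\mid\vec\sigma\Rightarrow\vec\tau$, where $\alpha$ is a base type. A *memory type* $\vec\tau$ assigns a finite list of types to each location, with almost all lists empty. Juxtaposition is pointwise concatenation, $\varepsilon$ is the empty memory type, and $a(\rho)$ has the single type $\rho$ at $a$. The typing rules are those of [4], except that we write the top of a stack to the right on both sides of $\Rightarrow$:

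$$\frac{}{\Gamma\vdash\star:\vec\tau\Rightarrow\vec\tau}\qquad
\frac{}{\Gamma,x:\alpha\vdash x:\alpha}\qquad
\frac{\Gamma,x:\rho\vdash M:\vec\sigma\Rightarrow\vec\tau}{\Gamma\vdash a\langle x\rangle.M:\vec\sigma\,a(\rho)\Rightarrow\vec\tau}$$

$$\frac{\Gamma\vdash N:\rho\qquad\Gamma\vdash M:\vec\sigma\,a(\rho)\Rightarrow\vec\tau}{\Gamma\vdash[N]a.M:\vec\sigma\Rightarrow\vec\tau}\qquad
\frac{(x:\vec\rho\Rightarrow\vec\sigma)\in\Gamma\qquad\Gamma\vdash M:\vec\upsilon\,\vec\sigma\Rightarrow\vec\tau}{\Gamma\vdash x.M:\vec\upsilon\,\vec\rho\Rightarrow\vec\tau}$$

A *typed term* comes with a fixed derivation. A push has the type of its argument. A pop or a variable instruction has the type of its variable.

**Definition 5.** The *order* of a type is given by $\operatorname{ord}\alpha=0$ and

$$\operatorname{ord}(\vec\sigma\Rightarrow\vec\tau)=\max\big(\{0\}\cup\{\operatorname{ord}\sigma+1\mid\sigma\text{ in }\vec\sigma\}\cup\{\operatorname{ord}\tau\mid\tau\text{ in }\vec\tau\}\big).$$

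The order of an instruction is that of its type. We let $L_k(n)$ be the supremum of $\mu(M)$ over typed terms with $|M|\le n$ whose pops have order at most $k$. Free variables may have any order.

On the types of the λ-calculus this is the usual order. Outputs do not raise it: in the last term of Example 3, both $x$ and $z$ have order $0$.

Replacing every base type by $\varepsilon\Rightarrow\varepsilon$ preserves typability and orders. From now on we therefore assume that there are no base types.

## 4 Marked reduction

We make reduction non-erasing and let each step leave a trace. This method is due to Nederpelt [13] and Klop [12]. Our marks are close to the wrappers of Barenbaum and Sottile [2], but they retain the argument only when it would otherwise be lost. We also let a push meet its pop across variables, using types to match them. This is a typed form of reduction by bracket matching [11].

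**Definition 6.** *Marked terms* have a further instruction, the *mark* $\sharp(N)$ with argument $N$. The term $\sharp(N).M$ has the type of $M$, provided that $N$ has some type. A mark has no order, and it contributes $1+|N|$ to the size.

In a typed sequence, each instruction acts on the *slots* of the memory. A push adds a slot and a pop removes one. A variable of type $\vec\rho\Rightarrow\vec\sigma$ removes the slots for $\vec\rho$ and adds new slots for $\vec\sigma$. A mark does nothing. Each slot keeps its type while it exists.

**Definition 7.** The *source* of a pop is the instruction of the same sequence that added the slot it removes. If that slot was present at the start of the sequence, the source is *the input*.

A pop whose source is a push is a *1-redex*, or simply a *redex*. It is a *0-redex* if, in addition, no variable stands between the two in that sequence. For $\delta\in\{0,1\}$, the relation $\to_\delta$ contracts a $\delta$-redex in any context, by

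$$[N]a.H.a\langle x\rangle.P\;\to\;H.\sharp(N^\circ).\{N/x\}P,\qquad
N^\circ=\begin{cases}\star&\text{if }x\text{ occurs in }P,\\ N&\text{otherwise.}\end{cases}$$

Here $[N]a$ is the source of $a\langle x\rangle$, and $H$ is the sequence between them.

Apart from the new mark, each instruction of the reduct is a copy, or *residual*, of a unique *ancestor*. Suppose that $x$ occurs $m$ times. The push, the pop and these $m$ occurrences have no residual. Each instruction inside $N$ has $\max(1,m)$ residuals, and every other instruction has one.

The next two lemmata are proved in Appendix A.

**Lemma 8.**
1. *Contraction preserves the type and the free variables of a term. Residuals keep their types, and a residual of a pop is vacuous exactly when that pop is.*
2. *Contraction strictly increases the number of marks.*
3. *If an unmarked typed term has a β-reduction of length $\ell$, then it has a $\to_0$-reduction of length $\ell$.*

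**Lemma 9.** *Let $[N]a.H.a\langle x\rangle.P$ be contracted, and let $p'$ be a residual of a pop $p$.*
1. *If the source of $p$ is an occurrence of a variable other than $x$, then the source of $p'$ is a residual of that occurrence.*
2. *If the source of $p$ is the input and $p$ is not an own instruction of $N$, then the source of $p'$ is the input.*

## 5 Weak normalization

We normalize marked terms in rounds of decreasing order, in the manner of Turing's proof for the λ-calculus [6]. A round must also deal with the redexes that it creates at its own order. We therefore track every pop that might become a redex.

List all instructions of a term from left to right, placing each push or mark directly after the instructions inside its argument. The words *before* and *after* refer to this list. A source comes before its pop, and a pop comes before the occurrences that it binds.

**Definition 10.** By recursion along the list, a pop is *inert* if its source is the input, a free variable, or a variable bound by an inert pop. Otherwise it is *live*.

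Every redex is live.

**Lemma 11.** *When a redex of order $k$ is contracted, every residual of an inert pop of order at least $k$ is inert.*

*Proof.* Let the redex be $[N]a.H.a\langle x\rangle.P$. We use induction along the list of the reduct. Let $p'$ be a residual of an inert pop $p$ of order at least $k$.

Suppose the source of $p$ is the input. The inputs of $N$ have order less than $k$, so $p$ is not an own instruction of $N$. By Lemma 9(2), $p'$ is inert.

Otherwise the source of $p$ is an occurrence of a variable $y$ that is free or bound by an inert pop $q$. In particular $y\ne x$. The type of $p$ is an output type of $y$, so $y$ has order at least $k$. By Lemma 9(1), the source of $p'$ is a residual of this occurrence. That residual is either free or bound by a residual of $q$. In the second case its binder comes before $p'$ and is inert by induction. ∎

The following lemma is the origin of the constant $1/3$. Making $m$ copies of an argument uses up a push, a pop and $m$ occurrences, and

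$$m\le 2^{(m+2)/3}\qquad\text{for all integers }m\ge1, \tag{1}$$

with equality at $m=4$. To see this, check $m\le4$ directly and note that $((m+1)/m)^3<2$ for $m\ge4$.

**Lemma 12.** *Let $M$ be a typed marked term of size $n$ whose live pops have order at most $k$. Let $d$ be the number of its instructions that are not of order $k$, marks included. By contracting redexes of order $k$, $M$ reduces to a term whose live pops have order less than $k$ and whose size is at most $(d+4)\,2^{(n-d)/3}$.*

*Proof.* Call a pop *active* if it is live and of order $k$. Call a variable occurrence *active* if it is bound by an active pop.

*The strategy.* Let $a\langle x\rangle$ be the first active pop. Its source is not the input. Nor is it a variable, since that variable would have order at least $k$ and be bound by an earlier live pop, which would be active. So we have a redex $[N]a.H.a\langle x\rangle.P$, and we contract it.

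The pops inside $N$ and the binders of its free variables all come before $a\langle x\rangle$. Hence $N$ contains no active pop and no active occurrence.

By Lemma 11, every live pop of order at least $k$ in the reduct is a residual of an active pop. The hypothesis on live pops therefore persists. Moreover, each active pop or occurrence of the reduct is the unique residual of an active one outside $N$. The number of active pops decreases, so repeating the step ends in a term whose live pops have order less than $k$.

*The potential.* For an instruction $s$, let $B(s)$ be the set of instructions $t$ after $s$ such that either

- $t$ is an active pop or an active occurrence, or
- $t$ is a push of order $k$ whose argument contains, at any depth, $s$ or an active occurrence.

Put

$$\Phi(M)=\sum_s 2^{|B(s)|/3},$$

where $s$ ranges over all instructions. Then $|M|\le\Phi(M)$. All members of $B(s)$ have order $k$ and come after $s$. Since $2^{1/3}-1>1/4$, the initial term satisfies

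$$\Phi(M)\le\sum_{j<n-d}2^{j/3}+d\,2^{(n-d)/3}\le(d+4)\,2^{(n-d)/3}.$$

It remains to show that a step of the strategy does not increase $\Phi$.

*One step.* Let $x$ occur $m$ times. For this count, treat the new mark as the residual of $a\langle x\rangle$. Let $s'$ be a residual of $s$. We claim that taking ancestors maps $B(s')$ injectively into $B(s)$. Let $t'\in B(s')$ have ancestor $t$.

Suppose that $t'$ lies in a copy of $N$. Such a copy contains nothing active, so $t'$ is a push containing $s'$. Then $t$ is a push in $N$ containing $s$, so $t\in B(s)$. All such $t'$ lie in the same copy as $s'$, so their ancestors are distinct.

Suppose that $t'$ lies outside the copies of $N$. Then it is the only residual of $t$. Also $t$ comes after $s$, because the step preserves the relative order of the instructions outside $N$ and moves the copies of $N$ only to the right. If $t'$ is active or contains an active occurrence, then the same holds for $t$. Otherwise $t'$ is a push containing $s'$, and there are three cases.

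- If $s$ is outside $N$, then $t$ contains $s$.
- If $s$ is in $N$ and $m=0$, then $t$ contains the whole redex, and hence $s$.
- If $s$ is in $N$ and $m\ge1$, then $t$ contains the active occurrence of $x$ that was replaced by the copy containing $s'$.

In each case $t\in B(s)$, which proves the claim.

An instruction with a single residual therefore contributes no more to $\Phi$ after the step than before it. Now let $s$ be in $N$, with $m\ge1$. The set $B(s)$ contains $[N]a$, $a\langle x\rangle$ and the $m$ occurrences of $x$. None of these is the ancestor of a member of $B(s')$, since $B(s')$ contains no marks. So each of the $m$ residuals of $s$ has $|B(s')|\le|B(s)|-m-2$. By (1), together they contribute at most $2^{|B(s)|/3}$. ∎

Call an order $j$ *essential* for $M$ if $M$ contains both a push and a non-vacuous pop of order $j$. Each essential order accounts for a push, a pop and a variable. A term of size $n$ thus has at most $n/3$ essential orders. For $1\le h\le n/3$ put

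$$F(n,h)=2_h\Big(\frac n3-h+1+\log_2(3h+1)\Big),\qquad\text{and put } F(n,0)=n .$$

**Proposition 13.** *Every typed marked term has a $\to_1$-normal form. A term of size $n$ with $h$ essential orders has one of size at most $F(n,h)$.*

*Proof.* Apply Lemma 12 for each order, from the greatest order of a pop down to $0$. The result has no live pop, and so no redex.

By Lemma 8(1), a round at an inessential order contracts only vacuous pops. It does not increase the size, and it retains all instructions of other orders. This settles the case $h=0$.

Let $h\ge1$. At the first essential round the size is at most $n$, and $d\ge3(h-1)$. The sequence $(d+4)2^{-d/3}$ is decreasing for $d\ge0$, since $5/4<2^{1/3}$. So this round leaves size at most $2^y$, where

$$y=n/3-h+1+\log_2(3h+1)\ge3 .$$

Each of the other $h-1$ essential rounds turns a size bound $z\ge3$ into the bound $4\cdot2^{z/3}\le2^z$. ∎

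The function $F$ is nondecreasing in both arguments on its domain. For $h$, note first that $F(n,0)\le F(n,1)$. After that, raising $h$ by one lowers $y$ by at most one, and $2^{y-1}\ge y$ for $y\ge3$.

## 6 Strong normalization

The interpretation in [4] sends an input memory to a cost and an output memory, and it charges for each argument when it is pushed. Following de Vrijer [16], we instead charge for an argument where it is run or discarded. We also add flags to detect blocking. Since contraction will preserve the interpretation exactly, no monotonicity condition is needed.

Fix $\delta\in\{0,1\}$ and let $\mathbb B=\{\delta,1\}$. The case $\delta=0$ will measure β-reduction exactly. In the case $\delta=1$ the flags are trivial, and the interpretation connects with Section 5.

**Definition 14.** Let $[\![\vec\sigma\Rightarrow\vec\tau]\!]$ be the set of all functions

$$[\![\vec\sigma]\!]\to\mathbb N\times\mathbb B\times[\![\vec\tau]\!].$$

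A *memory* in $[\![\vec\tau]\!]$ holds an *item* $(e,f)\in\mathbb B\times[\![\tau]\!]$ in each slot of type $\tau$. The *neutral* elements $\nu$ and the *collapse* $\lfloor-\rfloor$ are defined together by induction on types:

- the memory $\nu_{\vec\tau}$ holds $(\delta,\nu_\tau)$ in each slot of type $\tau$;
- for a memory $t$, $\lfloor t\rfloor$ is the sum of $\lfloor f\rfloor$ over its items $(e,f)$;
- $\nu_{\vec\sigma\Rightarrow\vec\tau}(s)=(\lfloor s\rfloor,\delta,\nu_{\vec\tau})$;
- $\lfloor f\rfloor=c+\lfloor t\rfloor$, where $f(\nu_{\vec\sigma})=(c,b,t)$.

By induction, $\lfloor\nu\rfloor=0$ at every type.

In a result $(c,b,t)$, the number $c$ is the cost, and $b=0$ records that a neutral variable has been run. The flag $e$ of an item is the cost of popping it.

We write $c'+(c,b,t)$ for $(c'+c,b,t)$. Composition is given by

$$(f;g)(s)=(c+c',bb',u),\qquad\text{where } f(s)=(c,b,t)\text{ and } g(t)=(c',b',u).$$

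A function $f$ extends to a larger memory, with an additional lower part $r$, by

$$f^{\uparrow}(r,s)=\begin{cases}(c,\,1,\,(r,t))&\text{if }f(s)=(c,1,t),\\ (c+\lfloor r\rfloor,\,0,\,(\nu,t))&\text{if }f(s)=(c,0,t).\end{cases}$$

In the second case the items of $r$ have been blocked. They are charged for and replaced by neutral items.

**Definition 15.** Let $v$ be a valuation, assigning an element of $[\![\rho]\!]$ to each variable of type $\rho$. Typed marked terms are interpreted by

$$\begin{aligned}
[\![\star]\!]_v(s)&=(0,1,s)\\
[\![x.M]\!]_v&=v(x)^{\uparrow};[\![M]\!]_v\\
[\![\,[N]a.M]\!]_v(s)&=[\![M]\!]_v\big(s,a(1,[\![N]\!]_v)\big)\\
[\![a\langle x\rangle.M]\!]_v\big(s,a(e,f)\big)&=\begin{cases}e+[\![M]\!]_{v\{x\leftarrow f\}}(s)&\text{if }x\text{ occurs in }M\\ e+\lfloor f\rfloor+[\![M]\!]_v(s)&\text{otherwise}\end{cases}\\
[\![\sharp(N).M]\!]_v(s)&=1+\lfloor[\![N]\!]_v\rfloor+[\![M]\!]_v(s).
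\end{aligned}$$

The *measure* of $M$ is $w_\delta(M)=\lfloor[\![M]\!]_\nu\rfloor$, where the valuation $\nu$ makes every variable neutral.

The two lemmata below are proved in Appendix B.

**Lemma 16.** *If $M\to_\delta M'$, then $[\![M]\!]_v=[\![M']\!]_v$ for every $v$.*

**Lemma 17.** *Let $G$ be a typed sequence none of whose own pops is a $\delta$-redex.*
1. *If $G$ has $p$ own pops and $q$ own marks, then $w_\delta(G)=\delta p+q+\sum_N w_\delta(N)$, where $N$ ranges over the arguments of its own pushes and marks.*
2. *$w_\delta(G.\sharp(N).P)=1+w_\delta(N)+w_\delta(G.P)$, where the pops of $G$ may bind in $N$ and $P$.*

By Lemma 17(1) and induction, every $\to_\delta$-normal term $M$ satisfies

$$w_\delta(M)=(\text{number of marks in }M)+\delta\cdot(\text{number of pops in }M). \tag{2}$$

**Theorem 18 (Exact measure).** *Let $M$ be an unmarked typed term of size $n$ with $h$ essential orders. Then*

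$$\mu(M)=w_0(M)\qquad\text{and}\qquad\mu(M)\le F(n,h).$$

*Proof.* *Upper bounds.* Suppose that $M$ reduces to $M'$ in $\ell$ steps of $\to_1$. By Proposition 13, $M'$ reduces further to a normal form, which has at least $\ell$ marks by Lemma 8(2). Lemma 16 and (2) give $\ell\le w_1(M)$.

In particular, $\to_0$ terminates on $M$. So every $\to_0$-reduction from $M$ extends to a $\to_0$-normal form, and the same argument bounds its length by $w_0(M)$.

By Lemma 8(3), $\mu(M)\le w_\delta(M)$ for both values of $\delta$. By Lemma 16 and (2), $w_1(M)$ is at most the size of any $\to_1$-normal form of $M$. Proposition 13 then gives $\mu(M)\le F(n,h)$.

*Exactness.* We use the analogue of the maximal strategy of the λ-calculus [14]. We show by induction on size that if $w_0(M)>0$, then some β-step lowers $w_0(M)$ by exactly one. This gives $\mu(M)\ge w_0(M)$.

If no own pop of $M$ is a 0-redex, then by Lemma 17(1), $w_0(M)$ is the sum of the measures of the arguments of its own pushes. Apply the induction hypothesis to an argument of positive measure. The same sum formula holds for the reduct.

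Otherwise write $M=G.[N]a.H.a\langle x\rangle.P$, displaying the first own pop that is a 0-redex, together with its source. No own instruction of $H$ is a variable. None is a pop on $a$, since that would be an earlier 0-redex. Hence none is a push on $a$, since its slot would have to be removed within $H$. So the displayed redex is a β-redex.

No own pop of $G.H$ is a 0-redex. Lemmata 16 and 17(2) therefore give

$$w_0(M)=1+w_0(N^\circ)+w_0(G.H.\{N/x\}P).$$

If $w_0(N^\circ)=0$, contract the displayed redex. Otherwise $N^\circ=N$ and $x$ does not occur in $P$. Take the step inside $N$ given by the induction hypothesis. The same equation holds for the reduct, and its last summand is unchanged. ∎

Theorem 18 contains the strong normalization theorem of [4], and its proof does not use that theorem.

## 7 Optimal bounds

The lower bound adapts the iterated "twice" functions used for the λ-calculus [5]. Sequencing lets us iterate a function by juxtaposition, at any order.

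We use the main location only, and write $M^r$ for the composition of $r$ copies of $M$. Define

$$\tau_i=(\tau_0\cdots\tau_{i-1}\Rightarrow\tau_0\cdots\tau_{i-1}).$$

Thus $\tau_0=(\varepsilon\Rightarrow\varepsilon)$ and $\operatorname{ord}\tau_i=i$. For $k\ge0$ and $j\ge1$, put

$$\begin{aligned}
D_0&=[\star].\langle y\rangle&&:\tau_0\\
D_{i+1}&=\langle x\rangle.x.[x.x]&&:\tau_{i+1}\qquad(x:\tau_i)\\
Q&=\langle x\rangle.[x.x.x.x]&&:\tau_{k+1}\qquad(x:\tau_k)\\
T_{k,j}&=[D_0]\cdots[D_k].Q^j.\langle x\rangle.x&&:\varepsilon\Rightarrow\tau_0\cdots\tau_{k-1}.
\end{aligned}$$

The term $T_{k,j}$ is closed, its pops have order at most $k$, and its size is $6(k+j)+5$.

**Lemma 19.** $\mu(T_{k,j})\ge2_{k+1}(2j-1)$.

*Proof.* The redexes of order $k$ reduce $T_{k,j}$ to $[D_0]\cdots[D_{k-1}].D_k^{4^j}$. Next, $[D_i^e].D_{i+1}\to_\beta D_i^e.[D_i^{2e}]$, so that

$$[D_i].D_{i+1}^{\,r}\;\to_\beta^*\;D_i^{\,2^r-1}.[D_i^{\,2^r}].$$

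Put $r_k=4^j$ and $r_i=2^{r_{i+1}}-1$. By downward induction on $i$, $T_{k,j}$ reduces to a term beginning with $[D_0]\cdots[D_{i-1}].D_i^{r_i}$. For $i=0$, this term admits $r_0$ further steps.

Now $r_k\ge2^{2j-1}+1$. Also, if $r\ge u+1$ with $u\ge1$, then $2^r-1\ge2^u+1$. Hence $r_0\ge2_{k+1}(2j-1)+1$. ∎

**Theorem 20 (Optimal bound).** *For all $k\ge0$ and $n\ge6k+11$,*

$$2_{k+1}\Big(\frac n3-2k-5\Big)\;\le\;L_k(n)\;\le\;2_{k+1}\Big(\frac n3-k+\log_2(3k+4)\Big).$$

*The lower bound holds already for closed terms with a single location.*

*Proof.* A term whose pops have order at most $k$ has at most $k+1$ essential orders. Theorem 18 and the monotonicity of $F$ give $L_k(n)\le F(n,k+1)$, which is the upper bound.

For the lower bound, take $j=\lfloor(n-5)/6\rfloor-k\ge1$. Then $|T_{k,j}|\le n$ and $2j-1\ge n/3-2k-13/3$, so Lemma 19 applies. ∎

For example, $2^{n/3}/32\le L_0(n)\le4\cdot2^{n/3}$ for $n\ge11$. We can also drop the restriction on order.

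**Corollary 21.** *Let $L(n)$ be the supremum of $\mu(M)$ over all typed terms of size at most $n$. For $n\ge11$,*

$$2_{\lfloor(n-5)/6\rfloor}(1)\;\le\;L(n)\;\le\;2_{\lfloor n/3\rfloor}(n).$$

*Proof.* For the lower bound, use $T_{k,1}$ with $k=\lfloor(n-11)/6\rfloor$. For the upper bound, $L(n)\le F(n,\lfloor n/3\rfloor)$, whose top exponent is at most $5/3+\log_2(n+1)\le n$. ∎

## 8 Further work

Theorem 20 shows that the top exponent falls linearly in $k$, but it places the coefficient only between $1$ and $2$. For the same reason, Corollary 21 leaves a factor of two in the height of the tower. Our examples spend six instructions on each order, whereas the upper bound charges three. We have not closed this gap.

The upper bounds apply to λ-terms, as a fragment of the FMC. The terms $T_{k,j}$ use sequencing, however, and we do not claim that $1/3$ is the best constant for that fragment. We have also not treated η-reduction or the branching constructs of [10], where the source of a pop can depend on the branch taken.

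## A Details for Section 4: Marked reduction

We use three constructions on typing derivations. None of them changes the type of any instruction.

- *Expansion.* A term of type $\vec\rho\Rightarrow\vec\sigma$ also has type $\vec\upsilon\,\vec\rho\Rightarrow\vec\upsilon\,\vec\sigma$. Prefix $\vec\upsilon$ to the memory types along its own sequence.
- *Composition.* If $N:\vec\rho\Rightarrow\vec\sigma$ and $M:\vec\upsilon\,\vec\sigma\Rightarrow\vec\tau$, then $N;M:\vec\upsilon\,\vec\rho\Rightarrow\vec\tau$. Expand $N$ and concatenate the derivations.
- *Substitution.* If $N$ has the type of $x$, then $\{N/x\}M$ has the type of $M$. Use composition at each occurrence of $x$.

*Proof of Lemma 8.* (1) The sequence $H$ does not touch the slot added by $[N]a$. Deleting this slot from the intermediate memory types gives a derivation for $H$ in the reduct, and substitution gives one for $\{N/x\}P$.

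The argument $N$ survives at least once, and no variable occurrence other than those of $x$ is removed. So free variables are preserved, and so is the vacuity of each remaining pop outside $N$. A pop inside $N$ is copied together with its scope.

(2) Every old mark has a residual, and one new mark is added.

(3) Let erasure delete all marks together with their arguments. It commutes with substitution. Suppose the erasure of a marked term has a β-redex. In the marked term, the corresponding push and pop are separated only by marks and by pushes and pops on other locations. They therefore form a 0-redex, and its contraction erases to the given β-step. Iterate this along the reduction. ∎

*Proof of Lemma 9.* Deleting the slot of the contracted redex does not change which instructions add or remove any other slot. Inserting a mark does not change this either.

Now replace an occurrence of $x$ by $N$. As the two have the same type, $N$ touches no existing slots beyond those that $x$ removed. It leaves in their place as many slots as $x$ added, on each location. Hence a slot that was neither added nor removed by an occurrence of $x$ is added and removed as before. This proves both claims for pops outside $N$.

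A slot that is both added and removed within $N$ is treated in the same way within each copy of $N$. Sequences nested inside $N$ are copied unchanged. This proves the claims for pops inside $N$. ∎

## B Details for Section 6: Strong normalization

The interpretation of a term depends only on the values of its free variables. Composition of functions is associative, with unit $[\![\star]\!]$.

We also have $(f;g)^\uparrow=f^\uparrow;g^\uparrow$. If both flags are $1$, both sides leave the lower part $r$ unchanged. Otherwise both sides charge $\lfloor r\rfloor$ once and reset $r$, and a second reset costs $\lfloor\nu\rfloor=0$. Finally, extending a function twice equals extending it once by the combined lower part, because collapse is additive on memories.

**Lemma 22.** *For the derivations of Appendix A:*
1. *an expansion of $M$ is interpreted by $[\![M]\!]_v^\uparrow$;*
2. $[\![N;M]\!]_v=[\![N]\!]_v^\uparrow;[\![M]\!]_v$;
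3. $[\![\{N/x\}M]\!]_v=[\![M]\!]_{v\{x\leftarrow[\![N]\!]_v\}}$.

*Proof.* (1) Use induction on $M$. The term $\star$ returns its memory with flag $1$. The clauses for push, pop and mark do not inspect the lower part of the memory. For a variable, use the two identities for $\uparrow$ above.

(2) By (1), we may assume that the output type of $N$ is the input type of $M$. Use induction on $N$. The case $\star$ is the unit law, and the variable case is associativity. The other cases follow by unfolding the definition, since a pop of $N$ binds nothing in $M$.

(3) Use induction on $M$. For $M=x.P$, part (2) gives

$$[\![N;\{N/x\}P]\!]_v=[\![N]\!]_v^\uparrow;[\![\{N/x\}P]\!]_v ,$$

and the induction hypothesis applies. The other cases follow by unfolding, since substitution does not change which pops of $M$ are vacuous. ∎

*Proof of Lemma 16.* Each clause of Definition 15 depends on a subterm only through its interpretation and its free variables. By Lemma 8(1), it suffices to compare

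$$[N]a.H.a\langle x\rangle.P\qquad\text{and}\qquad H.\sharp(N^\circ).\{N/x\}P .$$

Put $f=[\![N]\!]_v$. On the left, the push places $(1,f)$ in a slot that $H$ does not remove. This item could change only if an own variable of $H$ returned the flag $0$. For $\delta=1$ there is no such flag, and for $\delta=0$ there is no such variable. The pops of $H$ are vacuous on one side exactly when they are vacuous on the other.

So $H$ incurs the same cost on both sides and returns the flag $1$. It produces the same valuation $v'$ and, apart from that one slot, the same memory. The valuations $v$ and $v'$ agree on the free variables of $N$.

The pop on the left and the mark on the right now both cost $1$ if $x$ occurs in $P$, and $1+\lfloor f\rfloor$ otherwise. The continuations agree by Lemma 22(3). ∎

*Proof of Lemma 17.* Evaluate $G$ from the neutral valuation and the neutral memory, one own instruction at a time. We maintain three facts:

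- the valuation is neutral;
- if a slot was added by a push $[N]a$, and either $\delta=1$ or no variable has been run since, then it holds $(1,[\![N]\!]_\nu)$;
- every other slot holds a neutral item.

Consider the sum of the cost so far and the collapse of the current memory. It is initially $0$, and each instruction changes it as follows.

- A push with argument $N$ raises it by $w_\delta(N)$.
- A mark with argument $N$ raises it by $1+w_\delta(N)$.
- A variable is neutral. It adds to the cost the collapse of the items that it removes or resets, and it produces only neutral items. The sum is unchanged.
- A pop is not a $\delta$-redex, so it finds a neutral item. It raises the sum by $\delta$ whether or not it is vacuous, since $\lfloor\nu\rfloor=0$.

Each case preserves the three facts. At the end of $G$ the sum is $w_\delta(G)$, which proves (1).

The cost and memory reached after $G$ do not depend on what follows $G$, and the valuation is still neutral. A mark $\sharp(N)$ at that point adds $1+w_\delta(N)$ to the cost and changes nothing else. This proves (2). ∎
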